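\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Uniform bounds and concentration of steady states of the
Shigesada--Kawasaki--Teramoto competition model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive steady states of the Shigesada--Kawasaki--Teramoto model in a bounded
domain of $\R^N$ with no-flux boundary conditions. Lou and Ni proved in 1999 that, for
$N\le3$, they stay bounded as one cross-diffusion rate tends to infinity, and derived two
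limiting systems. We determine what happens in the remaining dimensions. For $N\le4$ we
obtain a bound that is uniform in all four self- and cross-diffusion rates. For every
$N\ge5$ we show that the bound is false. In a ball, for suitable fixed diffusion and
kinetic coefficients, the first density is uniformly bounded exactly when the
cross-diffusion rates $\alpha,\beta$ keep $\alpha/(1+\beta)$ bounded. We then classify the
limits in all dimensions. A third alternative appears, in which the competitor density
touches zero and the integral constraint of the shadow system becomes an inequality.
Finally, we find the growth rate of the concentrating radial states. It is
$(\alpha/\beta)^{1/2}$ if $\beta$ stays away from zero, and
$\alpha^{2(N-1)/(3(N-2))}$ if $\beta=0$.
\end{abstract}

\noindent\textbf{Keywords: cross-diffusion, competition system, steady state, a priori
estimate, shadow system, critical dimension, concentration.}

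\section{Introduction}

Competing species often settle in different parts of a habitat that is itself homogeneous.
To explain this by the pressure that individuals exert on each other, Shigesada, Kawasaki
and Teramoto \cite{SKT} introduced a model whose steady states solve
\begin{equation}\label{skt}
\left\{
\begin{array}{ll}
\Delta[(D_1+\rho_{11}u+\rho_{12}v)u]+(a_1-b_1u-c_1v)u=0,&x\in\Om,\\
\Delta[(D_2+\rho_{21}u+\rho_{22}v)v]+(a_2-b_2u-c_2v)v=0,&x\in\Om,\\
\dn u=\dn v=0,&x\in\partial\Om.
\end{array}\right.
\end{equation}
Here $\Om\subset\R^N$ is a smooth bounded domain with outer normal $\mathbf n$, and $u,v$
are the two population densities. The positive constants $D_i$ and $a_i$ are the diffusion
and growth rates; $b_1,c_2>0$ describe crowding within a species and $b_2,c_1>0$
competition between the species; $\rho_{11},\rho_{22}\ge0$ are the self-diffusion rates,
and
\[
\alpha:=\rho_{12}\ge0,\qquad \beta:=\rho_{21}\ge0
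\]
are the cross-diffusion rates. A positive solution is a pair of $C^2(\Ob)$ functions that
solve \eqref{skt} and are positive on $\Ob$.

This paper asks whether the densities remain bounded when cross-diffusion becomes
arbitrarily strong. Such a bound underlies the reduction of \eqref{skt} to its limiting
systems, and it has been available for $N\le3$ since the work of Lou and Ni \cite{LN2}. We
show that the critical dimension is four. The bound holds for $N\le4$, uniformly in all
$\rho_{ij}$ (Theorem \ref{thm:low}), and it fails for every $N\ge5$ (Theorem
\ref{thm:exist}). We also give the estimate and the limiting systems that are valid in all
dimensions (Theorems \ref{thm:all} and \ref{thm:limit}), and the rates at which the
unbounded radial states grow (Theorems \ref{thm:rate1} and \ref{thm:rate2}).

If all $\rho_{ij}$ vanish and $\Om$ is convex, every nonconstant steady state is unstable
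\cite{KiW}. Cross-diffusion does produce segregation, as was shown on an interval in
\cite{MK,MNTT} and on general domains in \cite{LN1,LN2}. Let $\rho_{11}=\rho_{22}=0$. As
$\alpha\to\infty$, one expects $uv$ to approach a constant $\lambda$. If $\lambda>0$, the
limit $V$ of $v$ should then solve
\begin{equation}\label{scalar}
D_2\Delta V+(a_2-c_2V)V=b_2\lambda\ \text{ in }\Om,\qquad \dn V=0\ \text{ on }\partial\Om,
\end{equation}
together with
\begin{equation}\label{constraint}
\min_{\Ob}V>0,\qquad
I(\lambda,V):=\int_\Om\frac{\lambda}{V}\Big(a_1-b_1\frac{\lambda}{V}-c_1V\Big)dx=0 .
\end{equation}
We call \eqref{scalar}--\eqref{constraint} the shadow system. If instead $v$ is of order
$1/\alpha$, the limit $(u,w)$ of $(u,\alpha v)$ should solve
\begin{equation}\label{second}
\Delta[(D_1+w)u]+(a_1-b_1u)u=0,\qquad \Delta[(D_2+\beta u)w]+(a_2-b_2u)w=0
\end{equation}
with Neumann conditions. Degenerate limits are avoided by assuming that
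\begin{equation}\label{nonres}
\frac{a_1}{a_2}\ne\frac{b_1}{b_2},\qquad \frac{a_1}{a_2}\ne\frac{c_1}{c_2},\qquad
\frac{a_2}{D_2}\text{ is not a Neumann eigenvalue of }-\Delta .
\end{equation}
The two results closest to ours are, in their simplest form, the following.

\begin{theorem}[\cite{LN2,K1}]\label{thm:known}
Let $\rho_{11}=\rho_{22}=0$ and fix $D_i,a_i,b_i,c_i$.

(i) (Lou and Ni) If $N\le3$ and $\beta=0$, the positive solutions of \eqref{skt} are
bounded in $L^\infty$ independently of $\alpha$. Under \eqref{nonres}, any sequence of
nonconstant positive solutions with $\alpha\to\infty$ has a subsequence along which either
$(u,v)\to(\lambda/V,V)$ uniformly, where $(\lambda,V)$ solves the shadow system, or
$(u,\alpha v)$ tends uniformly to a positive solution of \eqref{second}.

(ii) (Kuto) For any $N$, the positive solutions are bounded in $L^\infty$ uniformly in
$\alpha,\beta>0$, as long as $\alpha/\beta$ stays in a compact subset of $(0,\infty)$.
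\end{theorem}

The analysis in \cite{LN2} is not confined to $\beta=0$, but it does not let $\beta$ grow.
Its two limiting systems have been studied extensively; see \cite{LNY1,LNY2,NWX,KW} and
the references there. The condition $N\le3$ enters through Harnack's inequality. The
kinetics bound $u$ in $L^2$, and a potential in $L^2$ is admissible only if $2>N/2$. The
restriction has stayed in the literature, see the account in \cite{K2}, and to our knowledge
it was not known whether it could be removed in any dimension $N\ge4$.

We start from the way Gai, Wang and Yan \cite{GWY} treat a one-dimensional competition
system with large advection. Following the programme of \cite{LN2}, they show that a
nonlinear combination of $u$ and $v$ becomes constant, and for this they need only the $L^1$
bound on the reaction term that comes from crowding. They then look for patterns in two
steps, solving the scalar equation with the constant frozen and adjusting the constant to
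the integral constraint afterwards. We use both ideas for \eqref{skt}, where the
combination is $(D_1+\rho_{11}u+\alpha v)u$. In high dimensions the $L^1$ bound makes it
nearly constant only outside a small set, and the question is what that set can carry.

For $N\le4$ we show that a large maximum of $u$ forces a logarithmically large value of
$\int_\Om u^2$, which is impossible. For $N\ge5$ the small set can carry a positive share of
$\int_\Om u^2$. The constraint \eqref{constraint} must then be replaced by
\begin{equation}\label{compl}
V\ge0,\qquad \frac1V\in L^2(\Om),\qquad I(\lambda,V)\ge0,\qquad
I(\lambda,V)\cdot\min_{\Ob}V=0,
\end{equation}
and we construct steady states whose limit has $I(\lambda,V)>0$. Thus both assertions of
Theorem \ref{thm:known}(i) extend to $N=4$, and both are false for $N\ge5$.

Two further ingredients come from earlier work. Cancelling the product $uv$ between the two
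equations is the device behind the full cross-diffusion limit of Kan-on \cite{Ka} and Kuto
\cite{K1}. Small solutions of \eqref{scalar} that are nearly proportional to
$1+\theta\varphi$, with $\varphi$ a Neumann eigenfunction, were used by Lou, Ni and
Yotsutani \cite{LNY2} and by Kuto and Wu \cite{KW}. The quotient of integrals in
\eqref{Lambda} below, whose finiteness depends on the dimension, goes back to \cite{LNY2}.
Those constructions use strictly positive profiles that satisfy \eqref{constraint}. Ours
touch zero and violate it.

Section \ref{sec:bounds} contains the a priori estimates. In Section \ref{sec:limit} we pass
to the limit of large cross-diffusion. The concentrating steady states are constructed in
Section \ref{sec:exist}, and their growth is determined in Section \ref{sec:rate}. Section
\ref{sec:end} discusses the results and some questions that remain.

Throughout, $\bar w$ is the mean of $w$ over $\Om$, $w_+=\max\{w,0\}$, and
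$\|\cdot\|_\ell$ is the norm of $L^\ell(\Om)$. The positive constants $c,C$ may change at
each occurrence. They never depend on the solution or on the $\rho_{ij}$. We write
$A\asymp B$ if $cB\le A\le CB$.

\section{A priori estimates of positive steady states}\label{sec:bounds}

We denote the reaction terms by $f=(a_1-b_1u-c_1v)u$ and $g=(a_2-b_2u-c_2v)v$, and we put
\[
p=\frac{\rho_{11}}{D_1},\quad r=\frac{\alpha}{D_1},\quad s=\frac{\beta}{D_2},\quad
q=\frac{\rho_{22}}{D_2},\qquad \Phi=(1+pu+rv)u,\quad \Psi=(1+su+qv)v .
\]
Then \eqref{skt} gives
\begin{equation}\label{PhiPsi}
-D_1\Delta\Phi=f,\quad -D_2\Delta\Psi=g\ \text{ in }\Om,\qquad
\dn\Phi=\dn\Psi=0\ \text{ on }\partial\Om .
\end{equation}
For $u,v\ge0$ we have
\begin{equation}\label{fbound}
f\le k:=\frac{a_1^2}{4b_1},\qquad\text{and}\qquad
f\le-\frac{b_1}{2}u^2\ \text{ if }u\ge\frac{2a_1}{b_1}.
\end{equation}
In the first two subsections we assume $D_1,D_2\ge\eta>0$, and constants depend only on
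$\Om,\eta$ and $a_i,b_i,c_i$.

\subsection{Preliminaries}

Let $S_t$ be the Neumann heat semigroup. Its kernel $\mathcal K_t(x,\cdot)$ is a probability
density on $\Om$, and
\begin{equation}\label{kernel}
\mathcal K_t\le Ct^{-N/2}\quad(0<t\le1),\qquad
\big|\mathcal K_t-|\Om|^{-1}\big|\le Ce^{-ct}\quad(t\ge1).
\end{equation}
See \cite{Da} for the first bound; the second follows from it and the spectral gap.

We also use that $\Delta w\ge0$ at every minimum point of a function $w\in C^2(\Ob)$ with
$\dn w=0$. Indeed, the gradient vanishes at such a point even if it lies on $\partial\Om$.
The Hessian is therefore nonnegative on a half-space of directions, hence on all
directions.

\begin{lemma}\label{lem:lin}
Let $w\in W^{2,\ell}(\Om)$, $\ell>N$, satisfy $\dn w=0$ and $-\Delta w\le\kappa$ for a
constant $\kappa\ge0$. Then
\[
\|\Delta w\|_1\le2\kappa|\Om|,\qquad w\le\bar w+C\kappa,\qquad \|w-\bar w\|_1\le C\kappa,
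\]
and
\begin{equation}\label{smooth}
\|S_tw-\bar w\|_\infty\le C\kappa\Big(1+\int_t^1\tau^{-N/2}d\tau\Big),\qquad 0<t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $\Delta w$ has mean zero. Inserting it and \eqref{kernel} in
$S_tw-\bar w=-\int_t^\infty S_\tau\Delta w\,d\tau$ gives \eqref{smooth}. Next,
$w=S_1w-\int_0^1S_\tau\Delta w\,d\tau\le\bar w+C\kappa$. The $L^1$ bound follows, since
$w-\bar w$ has mean zero.
\end{proof}

Given a positive solution, we choose a maximum point $x_0$ of $u$ and write
\[
m=\max_{\Ob}u=u(x_0),\qquad v_0=v(x_0),\qquad M=\max_{\Ob}\Phi .
\]
Evaluating $\Phi$ at $x_0$ shows that
\begin{equation}\label{atx0}
1+pm+rv_0\le M/m .
\end{equation}

\begin{lemma}\label{lem:basic}
Every positive solution of \eqref{skt} satisfies
\begin{equation}\label{basic}
\|u\|_2+\|v\|_2+\|f\|_1+\|\Phi-\bar\Phi\|_1\le C,\qquad
M\le\bar\Phi+C\le C(1+p+r).
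\end{equation}
Moreover, there is a constant $m_0\ge1+4a_1/b_1$ such that $M\le Cr$ whenever $m\ge m_0$.
\end{lemma}

\begin{proof}
From $\int_\Om f=0$ we get $b_1\int_\Om u^2\le a_1\int_\Om u$, which bounds $\|u\|_2$. The
same argument bounds $\|v\|_2$, so $\bar\Phi\le C(1+p+r)$. Since $f\le k$, we have
$\|f\|_1\le2k|\Om|$, and Lemma \ref{lem:lin} with $\kappa=k/\eta$ gives the rest of
\eqref{basic}. If $m\ge1$, then $1+p\le M/m$ by \eqref{atx0}. Hence $M\le CM/m+Cr$, and the
last assertion follows.
\end{proof}

\subsection{Uniform bounds in dimensions one to four}

We introduce the function
\begin{equation}\label{Z}
Z=r\Psi-s\Phi+s(m+pm^2)=r(v+qv^2)+s\big[(m+pm^2)-(u+pu^2)\big]
\end{equation}
and the numbers $Z_0=Z(x_0)=r(v_0+qv_0^2)$ and $L=16Z_0+M$. The next lemma holds in every
dimension.

\begin{lemma}\label{lem:Z}
Suppose that $m\ge m_0$. Then $Z\ge s(m-u)\ge0$, and the following hold.

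(i) If $Z(x)\le\kappa Z_0+\kappa'$ with $\kappa\ge1$ and $\kappa'\ge0$, then
$rv(x)\le\kappa rv_0+\kappa'$.

(ii) On the set $\{Z\le L\}$ we have $\Delta Z\le CM+sf/D_1\le C_1L$.
\end{lemma}

\begin{proof}
The lower bound is clear from \eqref{Z}, and $r>0$ by Lemma \ref{lem:basic}. The function
$\chi(v)=r(v+qv^2)$ is increasing on $[0,\infty)$. Since $\chi(v)\le Z$ and
$\chi(\kappa v_0+\kappa'/r)\ge\kappa Z_0+\kappa'$, we obtain (i).

On $\{Z\le L\}$, (i) and \eqref{atx0} give $rv\le17M$. As $M\le Cr$, this implies $v\le C$.
Therefore
\[
-rg\le b_2ruv+c_2(rv)v\le CM
\]
on this set, and the first inequality in (ii) follows from $\Delta Z=-rg/D_2+sf/D_1$. At a
point of the set where $f>0$ we have $u<a_1/b_1\le m-1$. There $s\le Z\le L$, so
$sf\le kL$. This proves the second inequality.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:low}
Let $1\le N\le4$ and $\eta>0$. There is a constant $C=C(\Om,\eta,a_i,b_i,c_i)$ such that,
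for all $D_1,D_2\ge\eta$ and all $\rho_{11},\rho_{12},\rho_{21},\rho_{22}\ge0$, every
positive solution of \eqref{skt} satisfies
\[
\|u\|_\infty+\|v\|_\infty\le C .
\]
\end{theorem}

\begin{proof}
By the symmetry of the system it suffices to bound $m$, and we may assume $m\ge m_0$. Let
$P_t$ be the probability measure $\mathcal K_t(x_0,x)\,dx$.

Choose a concave nondecreasing $C^2$ function $\Theta$ with $\Theta(z)=z$ for $z\le L/2$ and
$\Theta'(z)=0$ for $z\ge L$. Then $Y=\Theta(Z)$ is nonnegative, $\dn Y=0$ and $Y(x_0)=Z_0$.
By Lemma \ref{lem:Z}(ii), $\Delta Y\le\Theta'(Z)\Delta Z\le C_1L$ in all of $\Om$. Hence
\[
\int_\Om Y\,dP_t=(S_tY)(x_0)\le Z_0+C_1Lt .
\]
Let $t\le t_0:=\min\{1,1/(32C_1)\}$, so that $4(Z_0+C_1Lt)<L/2$. By Markov's inequality,
outside a set of $P_t$-measure at most $1/4$ we have
\[
Z=Y\le4(Z_0+C_1Lt)\le6Z_0+4C_1Mt .
\]
At such points, Lemma \ref{lem:Z}(i) and \eqref{atx0} yield
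\begin{equation}\label{motility}
1+pu+rv\le1+pm+6rv_0+4C_1Mt\le M\Big(\frac6m+4C_1t\Big).
\end{equation}

We next bound $\Phi$ from below on a large set. Since $N\le4$, \eqref{smooth} and
\eqref{basic} give $\int_\Om(M-\Phi)\,dP_t\le C/t$. The integrand is nonnegative and
$M\ge m$, so
\begin{equation}\label{Philarge}
P_t\{\Phi<M/2\}\le\frac{C_2}{tm}.
\end{equation}

If $4C_2/m\ge t_0$, there is nothing to prove. Otherwise let $4C_2/m\le t\le t_0$. By
\eqref{motility} and \eqref{Philarge}, on a set of $P_t$-measure at least $1/2$ we have
\[
u=\frac{\Phi}{1+pu+rv}\ge\frac{1}{2(6/m+4C_1t)}\ge\frac{c_*}{t}
\]
with a constant $c_*>0$. By \eqref{kernel}, it follows that
$|\{u\ge c_*/t\}|\ge ct^{N/2}\ge ct^2$. Therefore
\[
\int_\Om u^2dx=2\int_0^\infty\tau\,|\{u\ge\tau\}|\,d\tau
\ge c\int_{4C_2/m}^{t_0}\frac{dt}{t}=c\log\frac{t_0m}{4C_2}.
\]
The left side is bounded by \eqref{basic}, and so $m\le C$.
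\end{proof}

\subsection{Estimates in arbitrary dimension}

In the rest of the paper we take $\rho_{11}=\rho_{22}=0$ and fix $D_1,D_2$, on which
constants may now depend. A quotient with zero denominator is read as $+\infty$.

\begin{theorem}\label{thm:all}
For any $N\ge1$ and $\alpha,\beta\ge0$, every positive solution of \eqref{skt} satisfies
$uv\le C$ and
\begin{equation}\label{allN}
\|u\|_\infty\le C\Big(1+\min\Big\{\alpha,\sqrt{\alpha/\beta}\Big\}\Big),\qquad
\|v\|_\infty\le C\Big(1+\min\Big\{\beta,\sqrt{\beta/\alpha}\Big\}\Big).
\end{equation}
Moreover,
\begin{equation}\label{sm2}
sm^2\le CM\qquad\text{if }m\ge m_0 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{basic} and symmetry, $\Phi\le C(1+r)$ and $\Psi\le C(1+s)$. This bounds $uv$ if
$\max\{r,s\}\ge1$, and it bounds both $u$ and $v$ otherwise.

Let $m\ge m_0$, and note that $Z_0=rv_0\le M/m$. If $sm/2\le Z_0$, then \eqref{sm2} follows
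at once. If $sm/2>Z_0$, let $x_1$ be a minimum point of $Z$. From
$s(m-u(x_1))\le Z(x_1)\le Z_0$ we get $u(x_1)\ge m/2\ge2a_1/b_1$. Lemma \ref{lem:Z}(ii) and
\eqref{fbound} then give
\[
0\le\Delta Z(x_1)\le CM-\frac{b_1}{8D_1}sm^2 ,
\]
which is \eqref{sm2}. Together with $m\le M\le Cr$, this proves the estimate of $u$. The
estimate of $v$ follows by symmetry.
\end{proof}

Theorem \ref{thm:known}(ii) is the case of \eqref{allN} in which $\alpha$ and $\beta$ are
comparable.

\section{Effect of a large cross-diffusion rate}\label{sec:limit}

We now study the regime $\alpha/(1+\beta)\to\infty$, which is the only one in which
\eqref{allN} allows $u$ to grow. Equivalently, $r\to\infty$ and $\eps:=s/r\to0$. The
function
\begin{equation}\label{W}
W=\Psi-\eps\Phi=v-\eps u\qquad\text{satisfies}\qquad
D_2\Delta W=-g+\frac{\beta}{\alpha}f,\quad \dn W=0,
\end{equation}
where $\beta/\alpha=\eps D_2/D_1$.

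We also note that $(u,v)\mapsto((1+rv)u,(1+su)v)$ is a bijection of $[0,\infty)^2$ with a
smooth inverse $\mathcal U_{r,s}$. Indeed, $u$ is the unique nonnegative root of
$u+r\Psi u/(1+su)=\Phi$, whose left side has $u$-derivative at least one, and
$v=\Psi/(1+su)$.

\begin{lemma}\label{lem:limit}
Let $(u_n,v_n)$ be positive solutions of \eqref{skt} with $\alpha_n/(1+\beta_n)\to\infty$.
Along a subsequence, there are $\lambda\ge0$ and a smooth solution $V\ge0$ of
\eqref{scalar} such that
\[
M_n/r_n\to\lambda,\qquad u_nv_n\to\lambda\ \text{ in }L^1(\Om),\qquad
v_n\to V\ \text{ and }\ W_n\to V\ \text{ uniformly}.
\]
If $\lambda>0$, then \eqref{compl} holds, and $u_n\to\lambda/V$ in $L^1(\Om)$ and locally
uniformly in $\{x\in\Ob:V(x)>0\}$. Furthermore, as measures on $\Ob$,
\begin{equation}\label{defect}
u_n^2\,dx\rightharpoonup\frac{\lambda^2}{V^2}\,dx+\nu,\qquad
\nu\ge0,\quad\operatorname{supp}\nu\subset\{V=0\},\quad b_1\nu(\Ob)=I(\lambda,V).
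\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, we may assume that $M_n/r_n$ and $\bar\Phi_n/r_n$ tend to the same
$\lambda\ge0$. Then $u_nv_n=(\Phi_n-u_n)/r_n\to\lambda$ in $L^1$ and, along a subsequence,
almost everywhere. Theorem \ref{thm:all} shows that $v_n$, $u_nv_n$ and $\eps_nu_n^2$ are
uniformly bounded. Hence $\eps_nu_n\to0$ uniformly, and $W_n$ and $\Delta W_n$ are uniformly
bounded. By elliptic estimates, a subsequence of $W_n$ converges in $C^1(\Ob)$ to some $V$,
and $v_n\to V$ uniformly. Since $\eps_nf_n\to0$ in $L^1$, the limit of \eqref{W} is
\eqref{scalar}.

Let $\lambda>0$. Then $u_n\to\lambda/V\in(0,\infty]$ almost everywhere. The $L^2$ bound and
Fatou's lemma give $1/V\in L^2$, and Vitali's theorem gives convergence in $L^1$.

On compact subsets of $\{V>0\}$ the functions $u_n$, and with them $\Delta\Phi_n$, are
bounded. As $\|\Phi_n-\bar\Phi_n\|_1\le C$, local elliptic estimates up to the boundary show
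that $\Phi_n-\bar\Phi_n$ is bounded on such sets. Therefore
$u_n=\Phi_n/(1+r_nv_n)\to\lambda/V$ uniformly on them.

A subsequence of $u_n^2\,dx$ converges weakly. Its limit dominates $\lambda^2V^{-2}dx$ by
Fatou's lemma, and the two agree on $\{V>0\}$. Letting $n\to\infty$ in $\int_\Om f_n=0$
gives $b_1\nu(\Ob)=I(\lambda,V)$. This proves \eqref{defect}, and \eqref{compl} follows.
\end{proof}

The next theorem extends the alternative of Lou and Ni to all dimensions.

\begin{theorem}\label{thm:limit}
Let $N\ge1$, fix $\beta\ge0$ and assume \eqref{nonres}. Let $(u_n,v_n)$ be positive
solutions of \eqref{skt} with $\alpha_n\to\infty$. Along a subsequence, one of the following
holds.

(i) $(u_n,\alpha_nv_n)$ converges uniformly to a positive solution of \eqref{second}.

(ii) $(u_n,v_n)\to(\lambda/V,V)$ uniformly, where $\lambda>0$ and $(\lambda,V)$ solves
\eqref{scalar}--\eqref{constraint}.

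(iii) $\|u_n\|_\infty\to\infty$, and $(u_n,v_n)$ converges as in Lemma \ref{lem:limit} with
$\lambda>0$, $\min V=0$ and $I(\lambda,V)\ge0$.

\noindent If $N\le4$, alternative (iii) does not occur.
\end{theorem}

\begin{proof}
The last statement follows from Theorem \ref{thm:low}. If $\lambda>0$ in Lemma
\ref{lem:limit}, we have (ii) or (iii) according as $\min V>0$ or $\min V=0$. It remains to
show that $\lambda=0$ leads to (i).

In this case the maximum principle gives $V\equiv a_2/c_2$ or $V\equiv0$. If
$V\equiv a_2/c_2$, then $u_n\le M_n/(r_nv_n)\to0$ uniformly. By \eqref{nonres}, $f_n$ then
has a strict sign for large $n$, which contradicts $\int_\Om f_n=0$. Hence $v_n\to0$
uniformly. Using $\int_\Om f_n=0$ again, we find $M_n\ge m_n\ge a_1/b_1-o(1)$.

Put $z_n=r_nv_n/M_n$ and $\psi_n=(1+su_n)z_n$. Then $u_nz_n\le1$ and
\[
-D_2\Delta\psi_n=(a_2-c_2v_n)z_n-b_2u_nz_n\le a_2\psi_n .
\]
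Integrating the equality bounds $\|z_n\|_1$, hence $\|\psi_n\|_1$. The inequality shows that
$e^{a_2t/D_2}S_t\psi_n$ is nondecreasing in $t$. Therefore
$z_n\le\psi_n\le e^{a_2/D_2}S_1\psi_n\le C$.

Suppose that $M_n\to\infty$ along a subsequence. Then $u_nz_n=(\Phi_n-u_n)/M_n\to1$ in $L^1$
by \eqref{basic}. Multiplying \eqref{W} by $r_n/M_n$ gives
\[
D_2\Delta\Big(z_n-\frac{su_n}{M_n}\Big)
=b_2u_nz_n-(a_2-c_2v_n)z_n+\frac{sD_2}{D_1M_n}f_n .
\]
Since $s$ is fixed, \eqref{sm2} implies $sm_n^2\le CM_n$ for all $n$. Thus $su_n/M_n\to0$
uniformly, and the last term above is bounded and tends to zero in $L^1$. A subsequence of
$z_n$ therefore converges uniformly to a Neumann solution of $D_2\Delta z+a_2z=b_2$. By
\eqref{nonres}, $z\equiv b_2/a_2$. It follows that $u_n\le1/z_n$ is bounded and tends to
$a_2/b_2$ in $L^2$. Now $\int_\Om f_n=0$ yields $a_1b_2=a_2b_1$, contrary to \eqref{nonres}.

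So $M_n$ is bounded. Then $\Phi_n$ and $r_n\Psi_n=M_n\psi_n$ are bounded together with their
Laplacians. Along a subsequence, $(u_n,r_nv_n)=\mathcal U_{1,s}(\Phi_n,r_n\Psi_n)$ converges
uniformly, and the limit $(u,w)$ of $(u_n,\alpha_nv_n)$ is a nonnegative solution of
\eqref{second}. Since $\max u\ge a_1/b_1$, the strong maximum principle and Hopf's lemma
give $u>0$. For the same reason, $w>0$ or $w\equiv0$. If $w\equiv0$, then
$u\equiv a_1/b_1$, so $g_n$ has a strict sign for large $n$ by \eqref{nonres}. This
contradicts $\int_\Om g_n=0$, and (i) is proved.
\end{proof}

\section{Existence of concentrating steady states for $N\ge5$}\label{sec:exist}

In this section we show that alternative (iii) does occur, with $\nu\ne0$. We make the
following assumption on the domain.

\medskip\noindent\textbf{(H)} \emph{There are a closed group $G\subset O(N)$, possibly
trivial, that leaves $\Om$ invariant, and a Neumann eigenvalue $\mu>0$ of $-\Delta$ whose
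$G$-invariant eigenfunctions are the multiples of one function $\varphi$. It is normalized
by $\min_{\Ob}\varphi=-1$, and its Hessian is positive definite at every point where
$\varphi=-1$.}

\medskip
Every ball satisfies (H). For the unit ball, take $G=O(N)$, let $\sqrt\mu$ be a positive
zero of the Bessel function $J_{N/2}$, and put
\begin{equation}\label{ball}
\varphi(x)=-\frac{1}{|S^{N-1}|}\int_{S^{N-1}}\cos(\sqrt\mu\,x\cdot\omega)\,d\omega .
\end{equation}
Then $\varphi=-1$ only at the origin, where the Hessian is $\mu/N$ times the identity.

Under (H), $1+\varphi$ has finitely many zeros and vanishes quadratically at each of them.
For $N\ge5$ we therefore have $(1+\varphi)^{-2}\in L^1(\Om)$, and we assume that
\begin{equation}\label{Lambda}
\frac{a_1}{a_2}>\Lambda\,\frac{b_1}{b_2},\qquad\text{where}\quad
\Lambda=\frac{\int_\Om(1+\varphi)^{-2}dx}{\int_\Om(1+\varphi)^{-1}dx}<\infty .
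\end{equation}
No condition is placed on $D_1,c_1,c_2$. In particular, \eqref{Lambda} is compatible with
strong competition, $b_1/b_2<a_1/a_2<c_1/c_2$.

\subsection{The scalar equation without the integral constraint}

Fix $\ell>N$. Let $\mathcal Y$ be the space of $G$-invariant functions in $L^\ell(\Om)$, and
let $\mathcal X=\{z\in W^{2,\ell}(\Om)\cap\mathcal Y:\dn z=0\}$. We first construct a family
of solutions of \eqref{scalar} that passes from positive to sign-changing functions and
persists under a small forcing $H$.

\begin{lemma}\label{lem:family}
Let $N\ge5$, and assume (H) and \eqref{Lambda}. There is $D_*\in(0,a_2/\mu)$ such that the
following holds for each $D_2\in(D_*,a_2/\mu)$. There exist an interval
$J=[\theta_-,\theta_+]$, a closed ball $\mathcal B\subset\mathcal Y$ of positive radius
centered at $0$, a constant $c>0$, and a bounded continuous map
\[
J\times\mathcal B\ni(\theta,H)\longmapsto(W,\lambda)\in\mathcal X\times[c,\infty)
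\]
such that $\overline W>0$,
\begin{equation}\label{forced}
D_2\Delta W+(a_2-c_2W)W-b_2\lambda=\lambda H,
\end{equation}
and

(a) if $\theta=\theta_-$, then $W\ge c$ and $I(\lambda,W)\ge c$;

(b) if $\theta=\theta_+$, then $\min W\le-c$;

(c) if $H=0$ and $W\ge0$, then $W$ has at most finitely many zeros, $1/W\in L^2(\Om)$ and
$I(\lambda,W)>0$.
\end{lemma}

\begin{proof}
We look for $W=\sigma z$ and $\lambda=a_2\sigma/b_2$, where
$(z,\sigma)\in\mathcal X\times\R$ solves
\begin{equation}\label{zeq}
D_2\Delta z+a_2(z-1)-c_2\sigma z^2=\frac{a_2}{b_2}H,\qquad
\int_\Om z\varphi=\theta\int_\Om\varphi^2 .
\end{equation}
Write $D^*=a_2/\mu$. For $D_2=D^*$ and $H=0$, a solution is $(1+\theta\varphi,0)$. At
$\theta=1$, the linearization in $(z,\sigma)$ is
\[
(\dot z,\dot\sigma)\longmapsto
\Big(D^*\Delta\dot z+a_2\dot z-c_2\dot\sigma(1+\varphi)^2,\ \int_\Om\dot z\varphi\Big).
\]
By the Fredholm alternative it is an isomorphism onto $\mathcal Y\times\R$, because
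\[
\int_\Om(1+\varphi)^2\varphi=\int_\Om\varphi^2(2+\varphi)>0 .
\]
The implicit function theorem gives a locally unique solution $(z,\sigma)$ that is Lipschitz
in $(\theta,D_2,H)$ near $(1,D^*,0)$. We shrink the neighborhood so that $\theta$,
$\int_\Om z$ and $\int_\Om z^2\varphi$ are positive on it. For $H=0$, testing \eqref{zeq}
with $\varphi$ gives
\[
(a_2-D_2\mu)\,\theta\int_\Om\varphi^2=c_2\sigma\int_\Om z^2\varphi ,
\]
so $\sigma>0$ when $D_2<D^*$.

We turn to (c). Let $H=0$ and $(\theta,D_2)\to(1,D^*)$ with $D_2<D^*$. By Schauder
estimates, $z\to1+\varphi$ in $C^2(\Ob)$. After applying a bounded extension operator, the
convergence holds on a neighborhood of $\Ob$. Choose small disjoint open balls $B_i$
centered at the zeros of $1+\varphi$. For $(\theta,D_2)$ close to $(1,D^*)$, the function
$z$ is uniformly convex on each $B_i$, and $z\ge c$ on $\Ob\setminus\bigcup B_i$. Its
minimum over $\overline{B_i}\cap\Ob$ is attained at a point $x_i\in B_i$. We have
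$\nabla z(x_i)=0$, where the Neumann condition is used if $x_i\in\partial\Om$. Hence,
whenever $z\ge0$ on $\Ob$,
\[
z(x)\ge c\min_i|x-x_i|^2,\qquad x\in\Ob .
\]
For these $z$, the functions $z^{-2}$ are bounded in $L^\kappa(\Om)$ if $1<\kappa<N/4$. Such
a $\kappa$ exists because $N\ge5$. By Vitali's theorem,
\[
\frac{b_2}{a_2}I(\lambda,W)
=\int_\Om\Big(\frac{a_1}{z}-\frac{a_2b_1}{b_2z^2}-c_1\sigma\Big)
\longrightarrow
\int_\Om\Big(\frac{a_1}{1+\varphi}-\frac{a_2b_1}{b_2(1+\varphi)^2}\Big),
\]
and the limit is positive by \eqref{Lambda}. So there is $\delta>0$ such that (c) holds for
$|\theta-1|\le\delta$ and $0<D^*-D_2\le\delta$.

Put $\theta_\pm=1\pm\delta$. For $D_2=D^*$ and $H=0$ we have $\min z=\mp\delta$ at
$\theta=\theta_\pm$. We choose $D_*\ge D^*-\delta$ so that these signs persist for
$D_2\in(D_*,D^*)$. For each such $D_2$, the properties (a), (b) and $\lambda\ge c$ hold at
$H=0$ with some $c>0$; here (c) supplies the bound on $I$ in (a). By Lipschitz continuity
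they remain true, with a smaller $c$, for $H$ in a small ball.
\end{proof}

\subsection{Steady states of the full system}

By (c), no positive member of this family with $H=0$ satisfies the constraint $I=0$. For
finite $\alpha$, however, $\int_\Om f$ must change sign as $\theta$ runs through $J$,
because $u$ is very large wherever $W$ is negative. The constraint is therefore met when $W$
nearly touches zero. This leads to our second main result.

\begin{theorem}\label{thm:exist}
Let $N\ge5$, assume (H) and \eqref{Lambda}, and fix $D_1>0$ and $D_2\in(D_*,a_2/\mu)$. There
is $R>0$ such that \eqref{skt} has a $G$-invariant positive solution
$(u_{\alpha,\beta},v_{\alpha,\beta})$ for all $\beta\ge0$ and $\alpha\ge R(1+\beta)$, with
the following property. Every sequence of these solutions with $\alpha/(1+\beta)\to\infty$
has a subsequence that converges as in Lemma \ref{lem:limit}, where
\[
\lambda>0,\qquad \min_{\Ob}V=0,\qquad I(\lambda,V)>0,
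\]
the set $\{V=0\}$ is finite, and $\nu$ is a nonzero sum of Dirac masses. In particular,
\begin{equation}\label{blow}
\|u_{\alpha,\beta}\|_{\kappa}\to\infty\quad\text{as }\frac{\alpha}{1+\beta}\to\infty,
\qquad\text{for every }\kappa\in(2,\infty].
\end{equation}
\end{theorem}

\begin{proof}
We solve a truncated problem and then show that the truncations are inactive. We may assume
$r\ge1$ and $\eps\le1$. A constant $K>0$ will be fixed in Step 4, and the constants $c,C$
below do not depend on it.

\emph{Step 1. The truncated problem.} By Lemma \ref{lem:lin} there is $C_*$ such that
$\xi\le C_*$ whenever $\xi\in\mathcal X$, $\bar\xi=0$ and $-D_1\Delta\xi\le3k$. Let
$(\theta,H)\in J\times\mathcal B$, and let $\xi\in C(\Ob)$ be $G$-invariant with
\begin{equation}\label{xi}
\bar\xi=0,\qquad \xi\le C_* .
\end{equation}
Then $\|\xi\|_1\le C$. We take $(W,\lambda)$ from Lemma \ref{lem:family} and define
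\[
\Phi=r\lambda+\xi,\qquad \Psi=W+\eps\Phi_+,\qquad (u,v)=\mathcal U_{r,s}(\Phi_+,\Psi_+).
\]
From this definition,
\begin{equation}\label{alg}
u+ruv=\Phi_+\le Cr,\qquad\text{and}\qquad v=W+\eps u\ \text{ wherever }v>0 .
\end{equation}
In particular $v^2=vW+\eps uv$ everywhere, so
\begin{equation}\label{gb}
uv\le C,\qquad v\le C,\qquad |g|\le C .
\end{equation}
Let $\hat f=\max\{f,-K/\eps\}$, with $\hat f=f$ if $\eps=0$, and put
\[
F=\frac{\hat f}{\max\{1,\|\hat f\|_1/(2k|\Om|)\}},\qquad
h=(a_2-c_2W)W-b_2\lambda-g+\frac\beta\alpha\hat f .
\]
Then $F-\bar F\le3k$ and $|h|\le C(1+K)$. We define
$\mathcal T(\theta,H,\xi)=(\theta',H',\xi')$ as follows:
\begin{itemize}
\item $\theta'$ is the point of $J$ nearest to $\theta+\int_\Om\hat f$;
\item $H'$ is the image of $h/\lambda$ under the radial retraction of $\mathcal Y$ onto
$\mathcal B$;
\item $\xi'\in\mathcal X$ solves $-D_1\Delta\xi'=F-\bar F$ and has mean zero.
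\end{itemize}

The function $\xi'$ satisfies \eqref{xi}. By \eqref{alg} and \eqref{gb}, $|F|\le Cr^2$, so
the Lipschitz constant of $\xi'$ is at most $C'r^2$ for some constant $C'$. Let
$\mathcal C\subset C(\Ob)$ be the compact convex set of $G$-invariant functions with
\eqref{xi} and this Lipschitz bound. Then $\mathcal T$ maps
$J\times\mathcal B\times\mathcal C$ continuously into itself. Its range is relatively
compact, because $W$ and $\xi$ stay in compact subsets of $C(\Ob)$ and $\lambda$ stays in a
compact subset of $(0,\infty)$. By Schauder's theorem $\mathcal T$ has a fixed point, and we
select one for each $(\alpha,\beta)$. At a fixed point,
\begin{equation}\label{ends}
\int_\Om\hat f<0\ \Longrightarrow\ \theta=\theta_-,\qquad\qquad
\int_\Om\hat f>0\ \Longrightarrow\ \theta=\theta_+ .
\end{equation}

Now take any sequence of these fixed points with $\alpha_n/(1+\beta_n)\to\infty$. Passing to
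a subsequence, we may assume that $\theta_n\to\theta$, that $\lambda_n\to\lambda>0$, and
that $W_n\to V$ uniformly. Then $(\Phi_n)_+/r_n\to\lambda$ in $L^1$.

\emph{Step 2. The integral constraint.} Suppose that $\int_\Om\hat f_n<0$ along a
subsequence. Then $\theta_n=\theta_-$ by \eqref{ends}. Lemma \ref{lem:family}(a) and
\eqref{alg} give $v_n\ge W_n\ge c$ and $u_n\le C$. Hence $\hat f_n=f_n$ for large $n$,
$v_n\to V$ uniformly, and $u_n\to\lambda/V$ in $L^2$. So
$\int_\Om\hat f_n\to I(\lambda,V)\ge c$, a contradiction.

Thus $\int_\Om\hat f_n\ge0$ for large $n$. Since $\hat f_n\le k$, we obtain
$\|\hat f_n\|_1\le2k|\Om|$, and so $F_n=\hat f_n$. By \eqref{fbound}, for each
$A\ge2a_1/b_1$,
\[
|\{u_n>A\}|\le\frac{2k|\Om|}{\min\{b_1A^2/2,\ K/\eps_n\}} .
\]
It follows that $u_n/r_n\to0$ and $\eps_nu_n\to0$ in measure. By \eqref{alg},
$u_nv_n\to\lambda>0$ in measure. In particular $|\{v_n=0\}|\to0$, and \eqref{alg} then gives
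$v_n-W_n\to0$ in measure. Therefore $V\ge0$. By Lemma \ref{lem:family}(b),
$\theta_n\ne\theta_+$ for large $n$, and \eqref{ends} yields $\int_\Om\hat f_n=0$.

The same convergences show that $h_n\to0$ in measure. As $h_n$ is bounded, $h_n\to0$ in
$L^\ell$. For large $n$ the retraction is therefore inactive, and $H_n=h_n/\lambda_n\to0$.

\emph{Step 3. Positivity.} We fix a large $n$ and drop the index. By Step 2 and
\eqref{forced},
\begin{equation}\label{trunc}
-D_1\Delta\Phi=\hat f,\qquad D_2\Delta W=-g+\frac\beta\alpha\hat f .
\end{equation}
The right sides are Lipschitz, so $\Phi,W\in C^2(\Ob)$. Where $\Phi\le0$ we have $u=0$ and
$\hat f=0$. Testing the first equation with $\min\{\Phi,0\}$ shows that this function is
constant. Since $\bar\Phi>0$, we get $\Phi\ge0$.

It follows that $\Psi=W+\eps\Phi$ solves $-D_2\Delta\Psi=g$. Here $g=0$ where $\Psi\le0$,
and $\bar\Psi>0$, so the same argument gives $\Psi\ge0$. Moreover, $|\hat f|$ and $|g|$ are
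bounded by multiples of $\Phi$ and $\Psi$ respectively. The strong maximum principle and
Hopf's lemma give $\Phi,\Psi>0$ on $\Ob$. Thus $u,v$ are positive $C^2$ functions with
$\dn u=\dn v=0$, and $W=v-\eps u$ everywhere.

\emph{Step 4. Choice of $K$.} If $\eps=0$, then $\hat f=f$ by definition. Let $\eps>0$, and
let $x_1$ be a minimum point of $W$. From $\Delta W(x_1)\ge0$, \eqref{trunc} and \eqref{gb}
we get $\eps\hat f(x_1)\ge-C_3$. If $K>C_3$, this means $\eps f(x_1)\ge-C_3$, so
$\eps u(x_1)^2\le C$ by \eqref{fbound}. Hence $W\ge-\eps u(x_1)\ge-C\sqrt\eps$ on $\Ob$, and
\[
\eps u^2=uv-uW\le C+C\sqrt\eps\,u .
\]
Therefore $\eps u^2\le C$ and $\eps f\ge-C_4$ on $\Ob$. Neither $C_3$ nor $C_4$ depends on
$K$ or on the sequence. We fix $K>\max\{C_3,C_4\}$. Then $\hat f=f$, and $(u,v)$ solves
\eqref{skt}.

\emph{Step 5. Conclusion.} Every sequence of selected fixed points with
$\alpha/(1+\beta)\to\infty$ thus has a subsequence consisting of positive solutions. This
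proves the existence of $R$. Since $H_n\to0$, the limit $(V,\lambda)$ is the value at
$(\theta,0)$ of the map in Lemma \ref{lem:family}. As $V\ge0$, part (c) shows that $\{V=0\}$
is finite and $I(\lambda,V)>0$. By Lemma \ref{lem:limit}, $\min V=0$ and $\nu$ is a nonzero
measure on this finite set. A bound in $L^\kappa$ with $\kappa>2$ along any subsequence
would force $\nu=0$, so \eqref{blow} holds.
\end{proof}

\begin{corollary}\label{cor:sharp}
Under the assumptions of Theorem \ref{thm:exist}, let $\Sigma\subset[0,\infty)^2$. The
$u$-components of all positive solutions of \eqref{skt} with $(\alpha,\beta)\in\Sigma$ are
uniformly bounded in $L^\infty(\Om)$ if and only if
$\sup_\Sigma\alpha/(1+\beta)<\infty$.
\end{corollary}

\begin{proof}
Necessity is \eqref{blow}. For sufficiency, note that $\alpha\le A(1+\beta)$ implies
$\alpha\le2A$ or $\alpha/\beta\le2A$, and apply \eqref{allN}.
\end{proof}

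\section{Growth rates of the concentrating steady states}\label{sec:rate}

Throughout this section $\Om$ is the unit ball of $\R^N$, $N\ge5$, and $B_y$ is the
concentric ball of radius $y$. We consider radial positive solutions $(u_n,v_n)$ that
converge as in Lemma \ref{lem:limit}, with
\begin{equation}\label{radial}
\lambda>0,\qquad\{V=0\}=\{0\},\qquad \nu=\nu_0\delta_0,\quad\nu_0>0 .
\end{equation}
The solutions given by Theorem \ref{thm:exist} and \eqref{ball} are of this type, since a
nonempty finite rotation-invariant set is $\{0\}$. We often drop the index $n$, which is
always taken large.

\subsection{Cross-diffusion in both equations}

We first show that the square root in \eqref{allN} cannot be improved.

\begin{theorem}\label{thm:rate1}
Assume \eqref{radial} and $\inf_n\beta_n>0$. Then
\[
\lim_{n\to\infty}\sqrt{\frac{\beta_n}{\alpha_n}}\;\|u_n\|_\infty
=\sqrt{\frac{b_2\lambda}{b_1}} .
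\]
\end{theorem}

\begin{proof}
By \eqref{allN}, $\eps m^2\le C$ and $m^2\le Cr$, so $\|\Delta\Phi\|_\infty\le Cr$. For any
fixed $t\in(0,1]$, \eqref{smooth} gives
\[
\|\Phi-\bar\Phi\|_\infty\le t\|\Delta\Phi\|_\infty+\|S_t\Phi-\bar\Phi\|_\infty
\le Crt+Ct^{1-N/2}.
\]
Hence $\Phi/r\to\lambda$ and $uv=(\Phi-u)/r\to\lambda$ uniformly. With
$\gamma=\beta/\alpha$, equation \eqref{W} becomes
\begin{equation}\label{Wasym}
D_2\Delta W=b_2\lambda-(a_2-c_2V)V-b_1\gamma u^2+o(1)\qquad\text{uniformly on }\Ob .
\end{equation}

Suppose that $\liminf b_1\gamma m^2<b_2\lambda$. Since $V(0)=0$, along a subsequence we have
$\Delta W\ge c$ on a fixed ball about the origin. As $W$ is radial,
$W(x)\ge W(0)+c|x|^2\ge-\eps m+c|x|^2$ on that ball. Multiplying by $u$ and using $W\le v$,
we get
\[
c|x|^2u\le uv+\eps m^2\le C .
\]
Since $|x|^{-4}$ is integrable, this contradicts $\nu_0>0$. Thus
$\liminf b_1\gamma m^2\ge b_2\lambda$.

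For the reverse inequality, let $x_1$ be a minimum point of $W$. Then $V(x_1)\to0$, and
\eqref{Wasym} gives $b_1\gamma u(x_1)^2\le b_2\lambda+o(1)$. From $W(x_1)\le W(x_0)$ and
$u(x_1)\le m$ we obtain
\[
\eps m\,(m-u(x_1))\le m\,v(x_0)-m\,v(x_1)\le(uv)(x_0)-(uv)(x_1)\to0 .
\]
We have just shown that $\eps m^2\ge c$, so $u(x_1)/m\to1$. This completes the proof.
\end{proof}

\subsection{The triangular system}

Now let $\beta_n=0$. We put $w=1+rv$, so that $\Phi=wu$ and
\begin{equation}\label{tri}
D_1\Delta\Phi=(b_1u+c_1v-a_1)u,\qquad D_2\Delta w=(b_2u+c_2v-a_2)(w-1).
\end{equation}
Radial functions are regarded as functions of $y=|x|$. The growth rate follows from two
lemmas.

\begin{lemma}\label{lem:mono}
There is $y_0\in(0,1)$, independent of $n$, such that
\begin{equation}\label{ineq}
cu^2\le\Delta\Phi\le Cu^2,\qquad cu(w-1)\le\Delta w\le Cuw\qquad\text{in }B_{y_0}.
\end{equation}
In particular, $\Phi$ and $w$ are increasing on $[0,y_0]$.
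\end{lemma}

\begin{proof}
Since $v\le C$, it suffices by \eqref{tri} to show that
$u\ge\Gamma:=2\max\{a_1/b_1,a_2/b_2\}$ in $B_{y_0}$.

Let $\zeta$ be the regular radial solution of $D_2\Delta\zeta+a_2\zeta=0$ with $\zeta(0)=1$.
Take $y_0$ so small that $1/2\le\zeta\le1$ in $B_{y_0}$ and $\lambda/V(y_0)>2\Gamma$. Then
$u(y_0)>2\Gamma$. By \eqref{tri},
$\nabla\cdot(\zeta^2\nabla(w/\zeta))=\zeta\Delta w-w\Delta\zeta\ge0$, so $w/\zeta$ is
nondecreasing. Hence $w(\tilde y)\le2w(y)$ for $\tilde y\le y\le y_0$. We also have
\[
\nabla\cdot(w^2\nabla u)=w\Delta\Phi-\Phi\Delta w\le Cw^2\qquad\text{where }u\le2\Gamma,
\]
with $C$ independent of $y_0$.

Suppose that the minimum of $u$ on $[0,y_0]$ is less than $\Gamma$ and is attained at
$y_-$. Then $u'(y_-)=0$. Let $y_+>y_-$ be the first radius at which $u=2\Gamma$. Integrating
the last inequality from $y_-$ gives $u'(y)\le Cy$ on $[y_-,y_+]$. Thus $\Gamma\le Cy_0^2$,
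which is false for small $y_0$.
\end{proof}

Let $y_1=y_{1,n}$ be the least $y\in[0,y_0]$ with $w(y)\ge2$. It exists and tends to zero,
because $w_n(y)\to\infty$ for every $y>0$. The next lemma shows that $u$ can be large only
near the sphere $|x|=y_1$.

\begin{lemma}\label{lem:shell}
We have $u(y)\le C|y-y_1|^{-2}$ for $0\le y\le y_0$.
\end{lemma}

\begin{proof}
In $B_{y_1}$ we have $\Phi/2\le u\le\Phi$, so $\Delta\Phi\ge c\Phi^2$. Let $x\in B_{y_1}$
and $d=y_1-|x|$. Comparison with the Keller--Osserman supersolution
$Cd^2(d^2-|\cdot-x|^2)^{-2}$, see \cite{Ke,Os}, gives $u(x)\le\Phi(x)\le Cd^{-2}$.

Outside $B_{y_1}$ we use a rescaling argument of the kind in \cite{PQS}. Let $T^2$ be the
maximum of $(y-y_1)^2u(y)$ on $[y_1,y_0]$, attained at $y^*$, and suppose that $T\to\infty$
along a subsequence. Put $U=u(y^*)$ and $\omega=1/w(y^*)$. For $\tau\in[-T/2,0]$ define
\[
P(\tau)=\frac{\Phi(y^*+\tau/\sqrt U)}{\Phi(y^*)},\qquad
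Q(\tau)=\frac{w(y^*+\tau/\sqrt U)}{w(y^*)} .
\]
These functions are nondecreasing, take values in $(0,1]$, and equal $1$ at $\tau=0$.
Moreover $Q\ge\omega$, and $P/Q=u/U\le4$ by the choice of $y^*$. Since $w\ge2$ in this
range, \eqref{ineq} gives
\[
0\le\mathcal LP\le C\omega\frac{P^2}{Q^2}\le4CP,\qquad cP\le\mathcal LQ\le CP,\qquad
\mathcal L=\frac{d^2}{d\tau^2}+\frac{N-1}{\tau+y^*\sqrt U}\,\frac{d}{d\tau}.
\]
The first-order coefficient is at most $2(N-1)/T$, because $y^*\sqrt U\ge T$. Along a
subsequence, $P$ and $Q$ therefore converge in $C^1_{\rm loc}((-\infty,0])$ and $\omega$
converges in $[0,1]$. The limits, denoted by the same letters, satisfy the same
inequalities with $\mathcal L=d^2/d\tau^2$, the one involving $P^2/Q^2$ wherever $Q>0$.

From $P\ge0$, $|P''|\le CP$ and $P(0)=1$ we get $P>0$, and so $Q\ge P/4>0$. If $\omega=0$,
then $P''=0$. If $\omega>0$, then $P''\le CP^2/\omega$. In both cases
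$0\le P''\le AP^2$ for some finite $A$. Since $P$ is bounded and convex, $P'(-\infty)=0$,
and integration gives $(P')^2\le AP^3$. Hence $P(\tau)\ge c'(1+|\tau|)^{-2}$ for some
$c'>0$. Now $Q'\ge0$ and $Q''\ge cP$ imply $Q'(\tau)\ge cc'(1+|\tau|)^{-1}$. This is not
integrable on $(-\infty,0)$, which contradicts $0\le Q\le1$.
\end{proof}

\begin{theorem}\label{thm:rate2}
Assume \eqref{radial} and $\beta_n=0$. Then, for large $n$,
\[
\|u_n\|_\infty\asymp\alpha_n^{\frac{2(N-1)}{3(N-2)}},\qquad
y_{1,n}\asymp\alpha_n^{-\frac1{N-2}} .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:shell}, $u\le Cy^{-2}$ for $2y_1\le y\le y_0$. We can therefore fix
$y_2\in(0,y_0)$ such that $\int_{B_{y_2}\setminus B_{2y_1}}u^2\le\nu_0/4$. By \eqref{defect}
and \eqref{basic},
\begin{equation}\label{mass}
\frac{\nu_0}{2}\le\int_{B_{2y_1}}u^2\le\int_\Om u^2\le C ,
\end{equation}
and in particular $y_1>0$.

We first locate $y_1$. By \eqref{ineq}, $\Phi'(y)\asymp y^{1-N}\int_{B_y}u^2$ on $(0,y_0]$.
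Integrating over $(2y_1,3y_1)$ gives $Cr\ge\Phi(3y_1)\ge cy_1^{2-N}$. Integrating over
$(y_1/2,y_0)$, and using Lemma \ref{lem:shell} and $\Phi(y_0)/r\to\lambda$, gives
\[
cr\le\Phi(y_0)\le2u(y_1/2)+Cy_1^{2-N}\le Cy_1^{-2}+Cy_1^{2-N}\le Cy_1^{2-N}.
\]
Thus $y_1\asymp r^{-1/(N-2)}$.

It remains to show that $m^{3/2}y_1^{N-1}\asymp1$. From \eqref{mass} and Lemma
\ref{lem:shell},
\[
c\le y_1^{N-1}\int_\R\min\{m,C\tau^{-2}\}^2\,d\tau\le Cm^{3/2}y_1^{N-1}.
\]
For the opposite bound, note that $u$ is bounded outside $B_{y_0/2}$, and that
$u\le\Phi(y_1)=2u(y_1)$ in $B_{y_1}$. So there is $\hat y\in[y_1,y_0/2]$ with
$u(\hat y)\ge m/2$. On $[0,y_0]$ the function $\chi=w'/w\ge0$ satisfies
$\chi'+\chi^2\le\Delta w/w\le Cm$ and $\chi(0)=0$, whence $\chi\le C\sqrt m$. As $\Phi$ is
increasing, $u=\Phi/w\ge cm$ on $[\hat y,\hat y+m^{-1/2}]$. Therefore
$C\ge\int_\Om u^2\ge cm^{3/2}y_1^{N-1}$, and the theorem follows.
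\end{proof}

\section{Conclusion and discussion}\label{sec:end}

We have shown that four is the largest dimension in which the steady states of \eqref{skt}
obey a general bound independent of cross-diffusion. Up to that dimension the bound is
uniform in all $\rho_{ij}$, and under \eqref{nonres} the two limiting systems of Lou and Ni
describe every limit as $\alpha\to\infty$ with $\beta$ fixed and no self-diffusion. From
dimension five on, the elementary $L^2$ estimate cannot be improved to $L^\kappa$ for any
$\kappa>2$, and the shadow system must be read with \eqref{compl}. Corollary
\ref{cor:sharp} also shows that, for $N\ge5$, the upper bound on $\alpha/\beta$ in Kuto's
estimate cannot be dropped.

The threshold has a simple interpretation. The species $u$ gathers where its competitor is
scarce, with density about $\lambda/V$. Near a zero of $V$ this is at least of order
$|x|^{-2}$, where $|x|$ is the distance to the zero. For $N\le4$, the loss to crowding in
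such a refuge would be infinite, so the refuge cannot form. For $N\ge5$ the loss is finite
and may be too small to balance the growth of the population. The surplus $I(\lambda,V)$ is
then absorbed in a region that shrinks to a point. For the radial states of the triangular
system this region is a spherical layer of radius about $\alpha^{-1/(N-2)}$ and of much
smaller width, about $\|u\|_\infty^{-1/2}$.

Several questions are left open. Our construction needs (H), and we do not know whether
unbounded steady states exist in every smooth domain of dimension $N\ge5$. Since
$\Lambda>1$, condition \eqref{Lambda} excludes weak competition, where concentration would
have to come from other solutions of \eqref{scalar}. The growth rates are proved only for
radial solutions, and the crossover between them as $\beta\to0$ is not described. Finally,
we have not studied the stability of the concentrating states for the time-dependent model.

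\end{document}
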